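\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcounter{que}
\newtheorem{question}[que]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\setsep}{:\;}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}

\begin{document}
\title[The Elton--Odell theorem above the continuum]{The Elton--Odell theorem in Banach spaces of density above the continuum}
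\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20, 46B26 (primary), and 46B04, 03E02 (secondary)}

\keywords{$(1+\eps)$-separated set, Elton--Odell theorem, nonseparable Banach space, $c_0(\Gamma)$}

\begin{abstract}
By the Elton--Odell theorem, the unit sphere of an infinite-dimensional Banach space contains an infinite $(1+\eps)$-separated set for some $\eps>0$. In $c_0(\omega_1)$ no such set is uncountable. We prove that above the continuum this is the only obstruction: a Banach space of density greater than $\mathfrak c$ contains an isomorphic copy of $c_0(\omega_1)$, or its unit sphere contains an uncountable $(1+\eps)$-separated set. The bound $\mathfrak c$ is optimal. More generally, for every regular uncountable cardinal $\kappa$, a Banach space of density greater than $2^{<\kappa}$ contains $c_0(\kappa)$ or a $(1+\eps)$-separated set of $\kappa$ unit vectors.
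\end{abstract}
\maketitle

The subject of this paper is the size of uniformly separated sets in the unit sphere of a nonseparable Banach space. Given $r>0$, we call a set $A$ \emph{$r$-separated} if $\|x-y\|\geq r$ whenever $x,y\in A$ are distinct. It is \emph{$(r+)$-separated} if these inequalities are strict, and \emph{symmetrically $r$-separated} if $\|x\pm y\|\geq r$ for all such $x,y$.

The unit sphere of every infinite-dimensional Banach space contains an infinite $(1+)$-separated set, by Kottman's theorem \cite{Kottman}, and even an infinite $(1+\eps)$-separated set for some $\eps>0$, by the theorem of Elton and Odell \cite{EO}. One would like these sets to grow with the density of the space. However, as Elton and Odell noticed, the unit sphere of $c_0(\Gamma)$ has no uncountable $(1+\eps)$-separated subset, no matter how large $\Gamma$ is. H\'ajek, Kania and Russo \cite[Theorem A(iii)]{HKR} added that it has no $(1+)$-separated subset of cardinality $\omega_2$.

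The known positive results on $(1+\eps)$-separation concern special classes of spaces. For $\C(K)$ spaces, the problem was studied by Mercourakis and Vassiliadis \cite{MV}, and Koszmider \cite{KosCK} showed that the existence of uncountable $(1+\eps)$-separated sets in the spheres of all nonseparable $\C(K)$ spaces is independent of ZFC. C\'uth, Kurka and Vejnar \cite[Section 3.2]{CKV} proved that the unit sphere of $\C(K)$ contains a $2$-separated set of cardinality $\kappa$ as soon as $\dens\C(K)>2^{<\kappa}$. Super-reflexive spaces were treated by Kania and Kochanek \cite{KK}. In a reflexive space $X$ there are $(1+\eps)$-separated sets of unit vectors of every cardinality $\kappa\leq\dens X$ of uncountable cofinality \cite[Theorem B]{HKR}, and the same paper has a version for spaces with the Radon--Nikod\'ym property. For arbitrary spaces it gives an uncountable $(1+)$-separated set when the weak$^*$ density of the dual exceeds $2^{2^{\mathfrak c}}$ \cite[Theorem A(i)]{HKR}.

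On the negative side, Koszmider \cite{KosConc} found a renormed subspace of $\ell_\infty$ of density $\mathfrak c$ with no uncountable $1$-separated set of unit vectors. Under the continuum hypothesis, Koszmider and Ryduchowski \cite{KR} constructed a Hilbert generated space of density $\omega_1$ with no uncountable $(1+\eps)$-separated set of unit vectors. Neither of these spaces contains $c_0(\omega_1)$, but both have density at most $\mathfrak c$. This leads to the following question.

\begin{question}\label{q:main}
Is the presence of a nonseparable $c_0(\Gamma)$ the only reason why a large Banach space can fail the uncountable version of the Elton--Odell theorem?
\end{question}

We show that the answer is positive, and we determine how large the space has to be.

\begin{theorem}\label{t:main1}
Let $X$ be a Banach space with $\dens X>\mathfrak c$. Then $X$ contains an isomorphic copy of $c_0(\omega_1)$, or the unit sphere of $X$ contains an uncountable $(1+\eps)$-separated set for some $\eps>0$.
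\end{theorem}

This is the case $\kappa=\omega_1$ of our main result.

\begin{theorem}\label{t:main2}
Let $\kappa$ be a regular uncountable cardinal and let $X$ be a Banach space with $\dens X>2^{<\kappa}$. Then at least one of the following holds.
\begin{itemize}
\item[(1)] $X$ contains an isomorphic copy of $c_0(\kappa)$.
\item[(2)] For some $\eps>0$, the unit sphere of $X$ contains a symmetrically $(1+\eps)$-separated set of cardinality $\kappa$.
\end{itemize}
\end{theorem}

Thus, under the cardinal bound which C\'uth, Kurka and Vejnar obtained for $\C(K)$ spaces, uniformly separated sets exist in every space not containing $c_0(\kappa)$. This covers all weakly sequentially complete spaces and all spaces of finite cotype. It follows that they exist also in all dual spaces of such density (Corollary~\ref{c:classes}). For reflexive spaces the result of \cite{HKR} reaches larger $\kappa$, but in general our bound cannot be improved. Koszmider's space shows that Theorem~\ref{t:main1} fails at density $\mathfrak c$. We shall see that it fails there even for a space with the Schur property (Example~\ref{e:Hagler}), and that Theorem~\ref{t:main2} is optimal for $\kappa=\tau^+$ whenever $2^{<\tau}=\tau$ (Example~\ref{e:tree}).

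The proof splits according to the number of functionals needed to separate the points of $X$. If $2^{<\kappa}$ functionals suffice, then $X$ contains a transfinite analogue of the summing basis, and such a system produces $r$-separated sets for every $r<\sqrt2$. This is done in Section~\ref{s:summing}. Otherwise $X$ contains a long monotone basic sequence, and in Section~\ref{s:c0} we show that either (2) holds or some blocks of that sequence span $c_0(\kappa)$. The examples and some open problems are collected in Section~\ref{s:remarks}.

\section{Preliminaries}

Banach spaces are real, and $B_X$, $S_X$ and $\dens X$ denote the closed unit ball, the unit sphere and the density of $X$. When we say that $X$ contains a Banach space $Y$, we mean an isomorphic copy of $Y$. A set $\Phi\subset X^*$ is \emph{total} if the common kernel of its members is $\{0\}$. A set $N\subset B_{X^*}$ \emph{norms} a subspace $Z$ if $\|z\|=\sup_{f\in N}|f(z)|$ for all $z\in Z$. If $\theta$ is infinite and $\dens Z\leq\theta$, then $Z$ is normed by a set of at most $\theta$ functionals.

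Throughout the paper $\kappa$ is a regular uncountable cardinal and
\[
\lambda:=2^{<\kappa}=\sup\{2^\theta\setsep \theta<\kappa\}.
\]
We have $\lambda\geq\kappa$ and $\lambda\geq\mathfrak c$, and the regularity of $\kappa$ gives $\lambda^{<\kappa}=\lambda$. We need the Erd\H os--Rado theorem in the following form (see \cite[Section 2]{HL}): \emph{if the two-element subsets of $\lambda^+$ are coloured by fewer than $\kappa$ colours, then there is a set of cardinality $\kappa$ all of whose two-element subsets have the same colour.} Its use in problems on separated sets is not new, see \cite{CKV,HKR}.

Two lemmas allow us to work in the ball and to forget about symmetry. The first one is well known.

\begin{lemma}\label{l:normalize}
If $x,y\in B_X$ and $\|x-y\|>1$, then $x,y\neq0$ and $\big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\big\|\geq\|x-y\|$.
\end{lemma}
\begin{proof}
Take $f\in S_{X^*}$ with $f(x-y)=\|x-y\|$. As $|f|\leq1$ on $B_X$, we have $f(x)>0>f(y)$. Hence $f(x)/\|x\|-f(y)/\|y\|\geq f(x)-f(y)$.
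\end{proof}

The idea of obtaining symmetry by a translation comes from the separable theory, see \cite{HKRsym,Russo}.

\begin{lemma}\label{l:symmetric}
If $B_X$ contains a $(1+\eps)$-separated set of cardinality $\kappa$ for some $\eps>0$, then $S_X$ contains a symmetrically $(1+\delta)$-separated set of cardinality $\kappa$ for some $\delta>0$.
\end{lemma}
\begin{proof}
Define $\delta$ by $(1+\delta)^2=\min\{1+\eps,\frac43\}$. By Lemma~\ref{l:normalize}, there is a $(1+\eps)$-separated set $A\subset S_X$ of cardinality $\kappa$, and it is enough to find the required set in $B_X$. Suppose that there is none.

Then every $D\subset A$ of cardinality $\kappa$ has an element $u$ such that
\[
D(u):=\{z\in D\setsep\|u+z\|<1+\delta\}
\]
has cardinality $\kappa$. Indeed, a maximal symmetrically $(1+\delta)$-separated set $D_0\subset D$ has cardinality less than the regular cardinal $\kappa$, and the sets $D(u)$, $u\in D_0$, cover $D\setminus D_0$.

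Choose $u\in A$ with $|A(u)|=\kappa$ and $f\in S_{X^*}$ with $f(u)=1$. If the set $\{z\in A(u)\setsep f(z)\geq-\frac13\}$ has cardinality $\kappa$, let $A'$ be its translate by $u$; then $f\geq\frac23$ on $A'$. Otherwise $D:=\{z\in A(u)\setsep f(z)<-\frac13\}$ has cardinality $\kappa$. We then choose $v\in D$ with $|D(v)|=\kappa$ and put $A':=v+D(v)$, so that $f\leq-\frac23$ on $A'$. In both cases $A'$ is a $(1+\eps)$-separated subset of $(1+\delta)B_X$ of cardinality $\kappa$, and $\|z+z'\|\geq\frac43$ for $z,z'\in A'$. So $(1+\delta)^{-1}A'\subset B_X$ is symmetrically $(1+\delta)$-separated, a contradiction.
\end{proof}

\section{Summing systems}\label{s:summing}

The following notion is a transfinite version of the sequences by which James \cite{James} characterized nonreflexivity.

\begin{definition}
A \emph{summing system of length $\kappa$} in $X$ consists of bounded families $(x_\alpha)_{\alpha<\kappa}$ in $X$ and $(f_\beta)_{\beta<\kappa}$ in $X^*$ such that
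\[
f_\beta(x_\alpha)=\begin{cases}1,&\beta<\alpha,\\0,&\beta\geq\alpha.\end{cases}
\]
\end{definition}

For instance, the indicator functions of the intervals $[0,\alpha)$ and the coordinate functionals form such a system in $\ell_\infty(\kappa)$. By the Hahn--Banach theorem, a space has a summing system whenever it contains a space which has one.

\subsection{From summing systems to separated sets}

The lower estimates provided by a summing system may be very weak. We show that, in the absence of separated sets, they can be multiplied by a fixed factor greater than one as many times as we wish.

\begin{theorem}\label{t:summing}
If $X$ has a summing system of length $\kappa$, then for every $r\in(1,\sqrt2)$ the ball $B_X$ contains an $r$-separated set of cardinality $\kappa$.
\end{theorem}
\begin{proof}
Let $(x_\alpha)$, $(f_\beta)$ be the system. We may assume that $X$ is the closed linear span of the vectors $x_\alpha$. Since $\kappa$ has uncountable cofinality, for every $x\in X$ there is $h(x)<\kappa$ such that $f_\nu(x)=0$ for all $\nu\geq h(x)$. All ordinals in this proof are less than $\kappa$, and the recursions below can be continued because $\kappa$ is regular.

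Suppose that the conclusion fails for $r$. Then, for every $s>0$,
\begin{equation}\label{eq:close}
\text{any family $(z_\xi)_{\xi<\kappa}$ in $sB_X$ satisfies $z_\zeta-z_\xi\in rsB_X$ for some $\zeta<\xi$.}
\end{equation}
For an interval $I$ of ordinals, we say that \emph{$x=t$ on $I$} if $f_\nu(x)=t$ for every $\nu\in I$. Put
\[
X_\sigma:=\{x\in X\setsep x=0\text{ on }[0,\sigma)\}.
\]
Call a number $t>0$ \emph{attainable} if
\[
\forall\sigma\quad\exists\gamma\geq\sigma\quad\forall\alpha>\gamma\quad\exists x\in B_X\cap X_\sigma:\quad x=t\text{ on }[\gamma,\alpha).
\]
If $C:=\sup_\alpha\|x_\alpha\|$, then $1/(2C)$ is attainable: take $\gamma=\sigma$ and $x=(x_\alpha-x_\sigma)/(2C)$. On the other hand, no attainable number exceeds $\sup_\beta\|f_\beta\|$. As $2/r^2>1$, we reach a contradiction once we prove that $2t/r^2$ is attainable whenever $t$ is. So fix an attainable $t$ and an ordinal $\sigma$.

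\smallskip
\emph{Step 1. There is $\gamma\geq\sigma$ with the following property. For every $\alpha>\gamma$ there is $\beta\geq\alpha$ such that for every $\beta'>\beta$ some $y\in rB_X\cap X_\sigma$ satisfies}
\[
y=t\text{ on }[\gamma,\alpha)\qquad\text{and}\qquad y=-t\text{ on }[\beta,\beta').
\]

Suppose not. Then we can assign to every $\gamma\geq\sigma$ an ordinal $a(\gamma)>\gamma$, and to every $\gamma\geq\sigma$ and $\beta\geq a(\gamma)$ an ordinal $b(\gamma,\beta)>\beta$, in such a way that
\begin{equation}\label{eq:noY}
\text{no $y\in rB_X\cap X_\sigma$ equals $t$ on $[\gamma,a(\gamma))$ and $-t$ on $[\beta,b(\gamma,\beta))$.}
\end{equation}
We choose $\sigma_\xi$, $\gamma_\xi$, $\alpha_\xi$ and $z_\xi$ by recursion on $\xi<\kappa$. First take $\sigma_\xi\geq\sigma$ which is at least $a(\gamma_\zeta)$ and $h(z_\zeta)$ for all $\zeta<\xi$. Let $\gamma_\xi\geq\sigma_\xi$ be the ordinal given for $\sigma_\xi$ by the attainability of $t$. Next take $\alpha_\xi\geq a(\gamma_\xi)$ which is at least $b(\gamma_\zeta,\gamma_\xi)$ for all $\zeta<\xi$. Finally, pick $z_\xi\in B_X\cap X_{\sigma_\xi}$ with $z_\xi=t$ on $[\gamma_\xi,\alpha_\xi)$.

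By \eqref{eq:close}, there are $\zeta<\xi$ such that $y:=z_\zeta-z_\xi$ belongs to $rB_X\cap X_\sigma$. On $[\gamma_\zeta,a(\gamma_\zeta))$ we have $z_\zeta=t$ and $z_\xi=0$, because $a(\gamma_\zeta)\leq\sigma_\xi$. On $[\gamma_\xi,b(\gamma_\zeta,\gamma_\xi))$ we have $z_\xi=t$ and $z_\zeta=0$, because $h(z_\zeta)\leq\gamma_\xi$. This contradicts \eqref{eq:noY} for $\gamma=\gamma_\zeta$ and $\beta=\gamma_\xi$.

\smallskip
\emph{Step 2. There is $\beta\geq\sigma$ such that for every $\beta'>\beta$ some $x\in r^2B_X\cap X_\sigma$ satisfies $x=2t$ on $[\beta,\beta')$.}

Suppose not. Then for every $\beta\geq\sigma$ there is $c(\beta)>\beta$ such that
\begin{equation}\label{eq:noX}
\text{no $x\in r^2B_X\cap X_\sigma$ equals $2t$ on $[\beta,c(\beta))$.}
\end{equation}
Let $\gamma$ be as in Step 1. We choose $\alpha_\xi$, $\beta_\xi$ and $y_\xi$ by recursion on $\xi<\kappa$. Take $\alpha_\xi>\gamma$ which is at least $c(\beta_\zeta)$ for all $\zeta<\xi$. Step 1 provides $\beta_\xi\geq\alpha_\xi$ and then $y_\xi\in rB_X\cap X_\sigma$ with
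\[
y_\xi=t\text{ on }[\gamma,\alpha_\xi)\qquad\text{and}\qquad y_\xi=-t\text{ on }[\beta_\xi,c(\beta_\xi)).
\]
By \eqref{eq:close}, there are $\zeta<\xi$ such that $x:=y_\xi-y_\zeta$ belongs to $r^2B_X\cap X_\sigma$. The interval $[\beta_\zeta,c(\beta_\zeta))$ is contained in $[\gamma,\alpha_\xi)$, so $x=2t$ on it. This contradicts \eqref{eq:noX}.

\smallskip
Since $\sigma$ was arbitrary, Step 2 says that $2t/r^2$ is attainable, and the proof is complete.
\end{proof}

\subsection{Spaces with a small total set}

We now find a summing system in every space whose density is greater than $\lambda$ but whose points are separated by $\lambda$ functionals. We first check that the latter property passes to quotients by small subspaces.

\begin{lemma}\label{l:quotient}
Suppose that $X^*$ has a total subset of cardinality at most $\lambda$, and let $Z$ be a closed subspace of $X$ with $\dens Z<\kappa$. Then $Z$ is the common kernel of at most $\lambda$ members of $X^*$.
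\end{lemma}
\begin{proof}
Let $N$ be a set of fewer than $\kappa$ functionals which norms $Z$, and let $W$ be its common kernel. For $z\in Z$ and $w\in W$ we have $\|z\|\leq\|z+w\|$, and so $\|w\|\leq2\|z+w\|$. Hence $Z+W$ is closed and it is the topological direct sum of $Z$ and $W$.

The space $X/W$ injects into $\R^N$, so its cardinality is at most $\lambda$. The same is then true of $X/(Z+W)$, and therefore $Z+W$ is the common kernel of a set $\Psi\subset X^*$ with $|\Psi|\leq\lambda$. Let $\Phi$ be a total set with $|\Phi|\leq\lambda$. For $f\in\Phi$, extend the bounded functional $z+w\mapsto f(w)$ from $Z+W$ to some $\tilde f\in X^*$. The common kernel of $\Psi\cup\{\tilde f\setsep f\in\Phi\}$ is $Z$.
\end{proof}

The next proof is a linear counterpart of the free sequence argument behind Arhangel'skii's inequality \cite{A69}.

\begin{proposition}\label{p:smallTotal}
Suppose that $\dens X>\lambda$ and that $X^*$ has a total subset of cardinality at most $\lambda$. Then $X$ has a summing system of length $\kappa$.
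\end{proposition}
\begin{proof}
Fix a well-ordering of $B_X$. By Lemma~\ref{l:quotient}, for every closed subspace $Z$ with $\dens Z<\kappa$ we may also fix functionals $(g_{Z,i})_{i<\lambda}$ whose common kernel is $Z$.

Given $x\in B_X$, we run the following recursion on $\alpha<\kappa$. Suppose that $x_\beta\in B_X$, $g_\beta\in X^*$ and $t_\beta=g_\beta(x)$ are defined for $\beta<\alpha$. Let $x_\alpha$ be the first element of $B_X$ with $g_\beta(x_\alpha)=t_\beta$ for all $\beta<\alpha$; it exists because $x$ is such an element. Put
\[
Z_\alpha:=\overline{\spn}\{x_\beta\setsep\beta\leq\alpha\}.
\]
If $x\in Z_\alpha$, we stop. Otherwise we take the least $i_\alpha<\lambda$ with $g_{Z_\alpha,i_\alpha}(x)\neq0$, and put $g_\alpha:=g_{Z_\alpha,i_\alpha}$ and $t_\alpha:=g_\alpha(x)$.

By induction on $\alpha$, the subspace $Z_\alpha$ depends on $x$ only through the sequence $(i_\beta,t_\beta)_{\beta<\alpha}$. There are only $\lambda^{<\kappa}=\lambda$ sequences in $\lambda\times\R$ of length less than $\kappa$. So the points for which the recursion stops are covered by at most $\lambda$ subspaces of density less than $\kappa$. As $\dens X>\lambda$, there is $x\in B_X$ for which it never stops.

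For this $x$, put $f_\beta:=g_\beta/t_\beta$. If $\beta<\alpha$, then $f_\beta(x_\alpha)=1$ by the choice of $x_\alpha$. If $\beta\geq\alpha$, then $f_\beta(x_\alpha)=0$ because $x_\alpha\in Z_\beta$. The norms $\|f_\beta\|$ are bounded on some set of $\kappa$ indices. Restricting both families to this set and enumerating it increasingly, we get a summing system.
\end{proof}

\section{Copies of $c_0(\kappa)$}\label{s:c0}

\subsection{Spaces without a small total set}

To build a copy of $c_0(\kappa)$, we need at each step a new unit vector which can be added to all the earlier finite sums at once without leaving the ball. The point is to keep a common initial block in these sums. Separation from such a block then implies separation from every sum which begins with it.

\begin{theorem}\label{t:noSmallTotal}
Suppose that $X^*$ has no total subset of cardinality at most $\lambda$. Then $X$ contains $c_0(\kappa)$, or $B_X$ contains a $(1+\eps)$-separated set of cardinality $\kappa$ for some $\eps>0$.
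\end{theorem}
\begin{proof}
Assume that the second alternative fails. We start with Mazur's classical construction. By recursion on $\alpha<\lambda^+$, choose a set $N_\alpha\subset B_{X^*}$ of cardinality at most $\lambda$ which norms $\spn\{b_\beta\setsep\beta<\alpha\}$, and then a unit vector $b_\alpha$ in the common kernel of $\bigcup_{\beta\leq\alpha}N_\beta$. The latter is possible because this union is not total. We have $\|x\|\leq\|x+y\|$ whenever $x\in\spn\{b_\beta\setsep\beta<\alpha\}$ and $y\in\spn\{b_\beta\setsep\beta\geq\alpha\}$, since $N_\alpha$ norms $x$ and annihilates $y$. In particular, the vectors $b_\alpha$ are linearly independent.

Let $V$ be their linear span (not closed), so that each $x\in V$ has a finite support $\supp x\subset\lambda^+$. We write $x\prec y$ if every element of $\supp x$ is smaller than every element of $\supp y$; this includes the case $y=0$. We say that $y$ \emph{lies beyond} $\gamma$ if $\supp y\subset[\gamma,\lambda^+)$. Thus
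\begin{equation}\label{eq:monotone}
\|x\|\leq\|x+y\|\qquad\text{whenever }x,y\in V\text{ and }x\prec y.
\end{equation}

By a \emph{fan} we mean a pair $(u,E)$, where $u\in V$ is a unit vector and $E\subset V$ is a nonempty set of cardinality less than $\kappa$ such that
\[
u\prec v\quad\text{and}\quad\|u+v\|\leq1\qquad\text{for every }v\in E.
\]
The fan is \emph{extendable} if beyond every $\gamma<\lambda^+$ there lies a unit vector $w\in V$ such that $\|u+v+w\|\leq1$ for every $v\in E$.

\smallskip
\emph{Claim. There is $\gamma_*<\lambda^+$ such that every fan $(u,E)$ with $u$ lying beyond $\gamma_*$ is extendable.}

Suppose not. Since $\lambda^+$ is regular, we can choose by recursion fans $(u_\xi,E_\xi)$ and ordinals $\gamma_\xi<\lambda^+$, for $\xi<\lambda^+$, such that
\begin{enumerate}[(a)]
\item for every unit vector $w\in V$ lying beyond $\gamma_\xi$ there is $v\in E_\xi$ with $\|u_\xi+v+w\|>1$;
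\item if $\xi<\eta$, then $u_\eta$ lies beyond $\gamma_\xi$, and $u_\xi+v\prec u_\eta$ for every $v\in E_\xi$.
\end{enumerate}
After passing to $\lambda^+$ of the indices, we may assume that there is an infinite cardinal $\theta<\kappa$ with $|E_\xi|\leq\theta$ for all $\xi$. Write $E_\xi=\{v_{\xi,i}\setsep i<\theta\}$, with repetitions allowed.

Let $\xi<\eta$. By (b), we can apply (a) to $w=-u_\eta$. This gives $(i,n)\in\theta\times\N$ such that
\begin{equation}\label{eq:colour}
\|u_\xi+v_{\xi,i}-u_\eta\|>1+\tfrac1n.
\end{equation}
Colour $\{\xi,\eta\}$ by one such pair $(i,n)$. By the Erd\H os--Rado theorem, there are a single pair $(i,n)$ and a set $H\subset\lambda^+$ of cardinality $\kappa$ such that \eqref{eq:colour} holds for all $\xi<\eta$ in $H$. The vectors $z_\xi:=u_\xi+v_{\xi,i}$ belong to $B_X$. For $\xi<\eta$ in $H$ we have $z_\xi\prec u_\eta\prec v_{\eta,i}$, and so \eqref{eq:monotone} gives
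\[
\|z_\xi-z_\eta\|=\|(z_\xi-u_\eta)-v_{\eta,i}\|\geq\|z_\xi-u_\eta\|>1+\tfrac1n.
\]
This contradicts our assumption, and the claim is proved.

\smallskip
Put $u:=b_{\gamma_*}$. We construct unit vectors $(w_\nu)_{\nu<\kappa}$ in $V$ such that $u\prec w_\rho\prec w_\nu$ for $\rho<\nu$ and
\begin{equation}\label{eq:sums}
\Big\|u+\sum_{\nu\in F}w_\nu\Big\|\leq1\qquad\text{for every finite }F\subset\kappa.
\end{equation}
Suppose that $w_\rho$, $\rho<\nu$, have been found, and let $E$ be the set of all their finite sums without repetitions, the empty sum included. Then $|E|<\kappa$ and $(u,E)$ is a fan. By the claim it is extendable. So there is a unit vector $w_\nu$, lying beyond an ordinal greater than all the supports used so far, such that $\|u+v+w_\nu\|\leq1$ for every $v\in E$. This completes the construction.

By \eqref{eq:sums}, we have $\|\sum_{\nu\in F}w_\nu\|\leq2$ for all finite $F$. By convexity, $\|\sum a_\nu w_\nu\|\leq2$ for every finitely supported family of scalars $a_\nu\in[0,1]$. Splitting arbitrary scalars into positive and negative parts, we get the second inequality in
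\[
\tfrac12\max_\nu|a_\nu|\leq\Big\|\sum_\nu a_\nu w_\nu\Big\|\leq4\max_\nu|a_\nu|.
\]
The first one follows from \eqref{eq:monotone}, since $a_\nu w_\nu$ is the difference of two initial partial sums. Hence the closed linear span of $(w_\nu)_{\nu<\kappa}$ is isomorphic to $c_0(\kappa)$.
\end{proof}

\subsection{The dichotomy and its consequences}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
If $X^*$ has a total subset of cardinality at most $\lambda$, then $B_X$ contains a $\frac43$-separated set of cardinality $\kappa$, by Proposition~\ref{p:smallTotal} and Theorem~\ref{t:summing}. If it has none, Theorem~\ref{t:noSmallTotal} applies. So either (1) holds, or $B_X$ contains a $(1+\eps)$-separated set of cardinality $\kappa$ for some $\eps>0$. In the latter case Lemma~\ref{l:symmetric} gives (2).
\end{proof}

Theorem~\ref{t:main1} follows, because $2^{<\omega_1}=\mathfrak c$.

\begin{corollary}\label{c:classes}
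Let $X$ be a Banach space with $\dens X>2^{<\kappa}$, and suppose that one of the following conditions is satisfied.
\begin{itemize}
\item $X$ does not contain $c_0$ (e.g. $X$ is weakly sequentially complete or has finite cotype);
\item $X$ is complemented in $X^{**}$ (e.g. $X$ is isomorphic to a dual space).
\end{itemize}
Then $S_X$ contains a symmetrically $(1+\eps)$-separated set of cardinality $\kappa$ for some $\eps>0$.
\end{corollary}
\begin{proof}
The first case is immediate from Theorem~\ref{t:main2}. In the second case we may assume that there is an isomorphic embedding $J:c_0(\kappa)\to X$. If $P$ is a projection of $X^{**}$ onto $X$, then $PJ^{**}:\ell_\infty(\kappa)\to X$ extends $J$. By Rosenthal's theorem \cite[Section 1]{Rosenthal}, an operator on $\ell_\infty(\kappa)$ which is an isomorphism on $c_0(\kappa)$ is an isomorphism on $\ell_\infty(\Gamma)$ for some $\Gamma\subset\kappa$ with $|\Gamma|=\kappa$. So $X$ has a summing system of length $\kappa$, and we use Theorem~\ref{t:summing} and Lemma~\ref{l:symmetric}.
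\end{proof}

We can also describe the classes of spaces in which separated sets grow with the density. Below, ``all large members of $\K$'' means all members whose density exceeds a suitable cardinal.

\begin{corollary}\label{c:hereditary}
Let $\K$ be a class of Banach spaces which is closed under isomorphisms and under taking closed subspaces. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a set $\Gamma$ such that $c_0(\Gamma)\notin\K$.
\item For every cardinal $\mu$, all large members of $\K$ have a $(1+\eps)$-separated set of $\mu$ unit vectors for some $\eps>0$.
\item All large members of $\K$ have an uncountable $(1+\eps)$-separated set of unit vectors for some $\eps>0$.
\item All large members of $\K$ have a $(1+)$-separated set of $\omega_2$ unit vectors.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i)$\Rightarrow$(ii), apply Theorem~\ref{t:main2} with $\kappa\geq\max\{\mu,|\Gamma|\}$. Clearly (ii) implies (iii) and (iv). If (i) fails, then the spaces $c_0(\Gamma)$ violate (iii) by \cite{EO} and (iv) by \cite[Theorem A(iii)]{HKR}.
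\end{proof}

\section{Remarks and questions}\label{s:remarks}

Separated sets pass from subspaces to the whole space, and they can be lifted from quotients with an arbitrarily small loss in the separation constant. So Theorem~\ref{t:main2} says more about a space $X$ for which (2) fails: every closed subspace and every quotient of $X$ of density greater than $2^{<\kappa}$ contains $c_0(\kappa)$.

We turn to the optimality of the bound. Our examples rest on the next lemma, which extends the observation of Elton and Odell about $c_0(\Gamma)$. The same mechanism is at work in the Johnson--Lindenstrauss space used in \cite{KosConc}.

\begin{lemma}\label{l:threeSpace}
Let $Y$ be a closed subspace of $X$ such that $\dens Y<\kappa$ and $X/Y$ is isomorphic to $c_0(\Gamma)$. Then $X$ has an equivalent norm whose unit ball contains no $(1+\eps)$-separated set of cardinality $\kappa$ for any $\eps>0$.
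\end{lemma}
\begin{proof}
Let $Q:X\to c_0(\Gamma)$ be a surjective operator with kernel $Y$. After multiplying the norm of $X$ by a constant, we may assume that $Q(B_X)\supset B_{c_0(\Gamma)}$. Put
\[
|x|:=\max\{\|Qx\|_\infty,\tfrac13\|x\|\}.
\]
Let $\eps>0$ and $|x_\xi|\leq1$ for $\xi<\kappa$. Write $x_\xi=y_\xi+z_\xi$ with $y_\xi\in Y$ and $z_\xi\in B_X$, and let $F_\xi$ be the finite set of coordinates at which $Qx_\xi$ exceeds $\eps/2$ in absolute value. Passing to $\kappa$ of the indices, we may assume that $\|y_\xi-y_\eta\|\leq1$ for all $\xi,\eta$, that the sets $F_\xi$ form a $\Delta$-system, and that any two of the vectors $Qx_\xi$ differ by at most $1$ at each point of its root. Then $\|x_\xi-x_\eta\|\leq3$ and $\|Qx_\xi-Qx_\eta\|_\infty\leq1+\eps/2$, so $|x_\xi-x_\eta|<1+\eps$.
\end{proof}

\begin{example}\label{e:Hagler}
Hagler \cite{Hagler} constructed a separable space $JH$ such that $JH^*$ has the Schur property and has a separable subspace $F$ with $JH^*/F$ isomorphic to $c_0(\mathfrak c)$. By Lemma~\ref{l:threeSpace}, the space $JH^*$ has an equivalent norm with no uncountable $(1+\eps)$-separated set of unit vectors. This space has density $\mathfrak c$, does not contain $c_0$, and is isomorphic to a dual. So for $\kappa=\omega_1$ the bound is optimal in both parts of Corollary~\ref{c:classes}.
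\end{example}

\begin{example}\label{e:tree}
Let $\tau$ be an infinite cardinal with $2^{<\tau}=\tau$, and let $\kappa=\tau^+$. Then Theorem~\ref{t:main2} fails for a space of density $2^\tau=2^{<\kappa}$.

Indeed, let $T$ be the set of all $0$--$1$ sequences of length less than $\tau$, so that $|T|=\tau$. For a $0$--$1$ sequence $s$ of length at most $\tau$, let $\chi_s\in\ell_\infty(T)$ be the indicator function of $\{s|_\alpha\setsep\alpha<\dom s\}$. Let $X$ be the closed linear span of all $\chi_s$, and $Y$ the closed linear span of those with $s\in T$. For distinct sequences $s_1,\dots,s_n$ of length $\tau$ we have
\[
\dist\Big(\sum_{i=1}^n a_i\chi_{s_i},Y\Big)=\max_i|a_i|.
\]
For the upper estimate, subtract $\sum_i a_i\chi_{s_i|_\alpha}$, where $\alpha<\tau$ is such that the sequences $s_i|_\alpha$ are distinct. For the lower one, evaluate at $s_i|_\beta$ with $\beta\to\tau$. Hence $X/Y$ is isometric to $c_0(2^\tau)$ and $\dens X=2^\tau$, while $\dens Y\leq\tau$. By Lemma~\ref{l:threeSpace}, condition (2) fails for an equivalent norm on $X$. Condition (1) fails too: the points of $X$ are separated by $\tau$ functionals, and those of $c_0(\tau^+)$ are not, as every functional on $c_0(\tau^+)$ has countable support.
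\end{example}

Under GCH we have $2^{<\tau}=\tau$ for every infinite $\tau$, and so the picture at successor cardinals is complete.

\begin{corollary}[GCH]\label{c:GCH}
Let $\kappa$ be a regular uncountable cardinal.
\begin{enumerate}
\item Every Banach space of density greater than $\kappa$ contains $c_0(\kappa)$ or a $(1+\eps)$-separated set of $\kappa$ unit vectors for some $\eps>0$.
\item If $\kappa$ is a successor cardinal, then some Banach space of density $\kappa$ contains neither.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{t:main2} with Example~\ref{e:tree}.
\end{proof}

\begin{question}
Is the bound $2^\tau$ in Theorem~\ref{t:main2} optimal for $\kappa=\tau^+$ also when $2^{<\tau}>\tau$?
\end{question}

The space in Example~\ref{e:Hagler} has a countable total set of functionals. The space of Koszmider and Ryduchowski \cite{KR} has none, which shows that under CH the hypothesis of Theorem~\ref{t:noSmallTotal} is optimal for $\kappa=\omega_1$. We do not know whether such an example can avoid $c_0$ altogether.

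\begin{question}
Let $X$ be a Banach space which does not contain $c_0$ and whose dual is not weak$^*$ separable. Must $S_X$ contain an uncountable $(1+\eps)$-separated set for some $\eps>0$?
\end{question}

Finally, we do not know whether the copy of $c_0(\omega_1)$ in Theorem~\ref{t:main1} can be enlarged.

\begin{question}
Let $\dens X>\mathfrak c$ and suppose that $S_X$ contains no uncountable $(1+\eps)$-separated set for any $\eps>0$. Must $X$ contain $c_0(\mathfrak c^+)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{A69} A.~V. Arhangel'skii, \emph{On the cardinality of bicompacta satisfying the first axiom of countability}, Soviet Math. Dokl. 10 (1969), 951--955.

\bibitem{CKV} M.~C\'uth, O.~Kurka and B.~Vejnar, \emph{Large separated sets of unit vectors in Banach spaces of continuous functions}, Colloq. Math. 157 (2019), 173--187.

\bibitem{EO} J.~Elton and E.~Odell, \emph{The unit ball of every infinite-dimensional normed linear space contains a $(1+\eps)$-separated sequence}, Colloq. Math. 44 (1981), 105--109.

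\bibitem{Hagler} J.~Hagler, \emph{A counterexample to several questions about Banach spaces}, Studia Math. 60 (1977), 289--308.

\bibitem{HKRsym} P.~H\'ajek, T.~Kania and T.~Russo, \emph{Symmetrically separated sequences in the unit sphere of a Banach space}, J. Funct. Anal. 275 (2018), 3148--3168.

\bibitem{HKR} P.~H\'ajek, T.~Kania and T.~Russo, \emph{Separated sets and Auerbach systems in Banach spaces}, Trans. Amer. Math. Soc. 373 (2020), 6961--6998.

\bibitem{HL} A.~Hajnal and J.~A. Larson, \emph{Partition relations}, in: Handbook of Set Theory, Springer, Dordrecht, 2010, 129--213.

\bibitem{James} R.~C. James, \emph{Weak compactness and reflexivity}, Israel J. Math. 2 (1964), 101--119.

\bibitem{KK} T.~Kania and T.~Kochanek, \emph{Uncountable sets of unit vectors that are separated by more than 1}, Studia Math. 232 (2016), 19--44.

\bibitem{KosCK} P.~Koszmider, \emph{Uncountable equilateral sets in Banach spaces of the form $C(K)$}, Israel J. Math. 224 (2018), 83--103.

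\bibitem{KosConc} P.~Koszmider, \emph{Banach spaces in which large subsets of spheres concentrate}, J. Inst. Math. Jussieu 23 (2024), 737--752.

\bibitem{KR} P.~Koszmider and K.~Ryduchowski, \emph{Equilateral and separated sets in some Hilbert generated Banach spaces}, arXiv:2301.07413.

\bibitem{Kottman} C.~A. Kottman, \emph{Subsets of the unit ball that are separated by more than one}, Studia Math. 53 (1975), 15--27.

\bibitem{MV} S.~K. Mercourakis and G.~Vassiliadis, \emph{Equilateral sets in Banach spaces of the form $C(K)$}, Studia Math. 231 (2015), 241--255.

\bibitem{Rosenthal} H.~P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970), 13--36.

\bibitem{Russo} T.~Russo, \emph{A note on symmetric separation in Banach spaces}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM 113 (2019), 3649--3658.

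\end{thebibliography}

\end{document}
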